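\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title[The dimension of solutions in Cantor sets]{The dimension of the solutions of $x^\alpha+y^\alpha=1$ in $\lambda$-Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the solutions of $x^\alpha+y^\alpha=1$ in the middle-third Cantor set form a set of Hausdorff dimension $2\log2/\log3-1$, for every real $\alpha>1$. The case $\alpha=2$ was conjectured by Jiang, Kong, Li and Wang. For $\lambda$-Cantor sets we prove the corresponding formula for all exponents when $\lambda\geq(\sqrt3-1)/2$, and for all but finitely many rational exponents on an interval $[\lambda_0,1/2]$ with $\lambda_0<1/3$. For each irrational exponent it holds at almost every $\lambda>1/4$.
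\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be the middle-third Cantor set. What is the Hausdorff dimension of the set of solutions of
\[
x^2+y^2=1,\qquad x,y\in C\,?
\]
The Cantor dust $C\times C$ has dimension $2\log2/\log3$, and one equation should lower this by one. Classical slicing theorems confirm this for typical members of a family of curves, but they say nothing about a prescribed circle.

The problem goes back to Yu's questions on missing-digit points near manifolds~\cite{Yu}. Jiang, Kong, Li and Wang studied the circle in the family of $\lambda$-Cantor sets, and conjectured that the dimension at $\lambda=1/3$ is $2\log2/\log3-1=0.2618\ldots$ \cite[Question~5.1]{JKLW}. Li, Shen and Wu~\cite{LSW} obtained positive dimension for $\lambda>\sqrt2-1$. Jiang, Li and Xi~\cite{JLX} reached $\lambda=1/3$, with the lower bound $\log(57/50)/\log3=0.1192\ldots$. They also proved positivity for every curve $x^\alpha+y^\alpha=1$, $\alpha>1$, and showed that the conjectured value is an upper bound.

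More is known for straight lines. Shmerkin~\cite{Sh} proved the upper bound for every line of irrational slope. Very recently Jiang and Xi~\cite{JX} proved equality on prescribed lines. They assume that the natural measure has an absolutely continuous projection in the given irrational direction, and that every slice in that direction with at least two points is uncountable. They conclude that all these slices have dimension $2\log2/\log3-1$. The present paper builds most directly on \cite{JLX} and \cite{JX}.

\subsection{Main Results}

For $0<\lambda\leq1/2$ and $\alpha>1$, put
\[
C_\lambda=\Big\{(1-\lambda)\sum_{j\geq1}\varepsilon_j\lambda^{j-1}:\varepsilon_j\in\{0,1\}\Big\},\qquad
E_{\alpha,\lambda}=\{(x,y)\in C_\lambda^2:x^\alpha+y^\alpha=1\},
\]
and
\[
D(\lambda)=\frac{2\log2}{\log(1/\lambda)}-1=\frac{\log(4\lambda)}{\log(1/\lambda)}.
\]
By \cite[Theorem~3.2]{JLX}, all these parameters satisfy
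\begin{equation}\label{eq:upper}
\dimH E_{\alpha,\lambda}\leq\max\{D(\lambda),0\}.
\end{equation}
This leaves two questions.
\begin{itemize}
\item (Q1) Is \eqref{eq:upper} an equality at $\lambda=1/3$, for the circle and for the other exponents?
\item (Q2) For which other contraction ratios is it an equality?
\end{itemize}

Sections~\ref{sec:circle} and~\ref{sec:exponents} answer (Q1) completely.

\begin{theorem}\label{thm:third}
For every real $\alpha>1$,
\[
\dimH E_{\alpha,1/3}=\frac{2\log2}{\log3}-1.
\]
\end{theorem}

The case $\alpha=2$ is the conjecture of~\cite{JKLW}.

Section~\ref{sec:diagram} concerns (Q2). Positivity of the dimension for $\lambda\geq(\sqrt3-1)/2$ is \cite[Theorem~1.3]{JLX}. We find the dimension throughout that range and, with finitely many exceptional exponents, extend the range past $1/3$.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(i)] For every $\alpha>1$ and every $\lambda\in[(\sqrt3-1)/2,1/2]$, we have $\dimH E_{\alpha,\lambda}=D(\lambda)$.
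\item[(ii)] There are $\lambda_0<1/3$ and a finite set $Q$ of rational numbers such that $\dimH E_{\alpha,\lambda}=D(\lambda)$ for every $\alpha\in(1,\infty)\setminus Q$ and every $\lambda\in[\lambda_0,1/2]$.
\end{enumerate}
\end{theorem}

For irrational $\alpha$, the formula was known for almost every $\lambda\in(\sqrt3/4,1/2)$ \cite[Theorem~1.4]{JLX}. Theorem~\ref{thm:range} removes the exceptional set there. The almost-everywhere statement itself extends to the whole range in which $D(\lambda)>0$.

\begin{theorem}\label{thm:ae}
For every irrational $\alpha>1$, we have $\dimH E_{\alpha,\lambda}=D(\lambda)$ for Lebesgue almost every $\lambda\in(1/4,1/2)$.
\end{theorem}

Irrationality cannot be dropped here, because $E_{2,\lambda}$ has only two points for $\lambda\leq2-\sqrt3$~\cite{JKLW}.

Theorems~\ref{thm:third} and~\ref{thm:range} come from one principle, Theorem~\ref{thm:criterion}: on a curve of nonzero curvature, the strict returns used in~\cite{JLX} to obtain positive dimension already force dimension at least $D(\lambda)$. No computer calculation is involved in the case $\alpha=2$ of Theorem~\ref{thm:third}, or in any of our results for irrational exponents. At each fixed $\lambda\in[1/3,1/2)$, the same is true for all but finitely many rational exponents. For the remaining ones we use strict returns that were certified by computer in~\cite{JLX}.

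\section{The unit circle in the middle-third Cantor dust}\label{sec:circle}

This section proves the case $\alpha=2$ of Theorem~\ref{thm:third}. Until its last part, $\lambda\in(1/4,1/2)$ is arbitrary.

Suppose that a curve branches inside the dust at bounded intervals, with room to spare. The intersection then has positive dimension, and by curvature so does its set of normal directions. One of these directions must avoid the zero-dimensional set where projections behave badly. For lines with that normal, we raise the branching rate almost to $4\lambda$ per step. We do this at a finite depth and again with room to spare, so a short piece of the curve inherits the improved rate from its tangent.

\medskip
\paragraph{\textbf{Strict returns.}}
Write $K=C_\lambda^2$ and $\A=\{0,1\}^2$. For a word $w\in\A^n$, let
\[
z_w=(1-\lambda)\sum_{i=1}^n\lambda^{i-1}w_i,\qquad S_w(z)=z_w+\lambda^nz.
\]
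Two words are \emph{incomparable} if neither is a prefix of the other. The point of $K$ with address $\omega\in\A^{\mathbb N}$ is $\pi(\omega)=\pi_\lambda(\omega)$. The shift is $\sigma$, and $\PP$ is the uniform Bernoulli measure on addresses. For a linear form $L$, a function $F$ on $[0,1]^2$ and a set $B\subset\R$, put
\[
\Phi_w(u)=\lambda^{-|w|}(u-Lz_w),\qquad F_w=\lambda^{-|w|}F\circ S_w,\qquad
B^\eta=\{u:(u-\eta,u+\eta)\subset B\}.
\]
Thus $S_w^{-1}$ maps the line $L=u$ to the line $L=\Phi_w(u)$.

\begin{definition}\label{def:returns}
A nonempty compact set $B\subset\R$ is a \emph{return set} for $L$, with length $M$ and margin $\eta>0$, if every $u\in B$ has two incomparable words $w$ with $|w|\leq M$ and $\Phi_w(u)\in B^\eta$. A function $F\in C^1([0,1]^2)$ \emph{has strict returns} if, for some such $L,B,M,\eta$,
\begin{equation}\label{eq:close}
-F(0)\in B,\qquad \sup\|\nabla F-L\|_1<\eta\lambda^M.
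\end{equation}
A \emph{chart} is a map $\psi(s,t)=(\psi_1(s),\psi_2(t))$, where each $\psi_i$ maps $[0,1]$ affinely onto a basic interval of $C_\lambda$. A curve $\Gamma$ \emph{has strict returns} if, for some chart, $\psi^{-1}(\Gamma)$ is the zero set of a function with strict returns and nonvanishing gradient.
\end{definition}

This is the setting of \cite[Lemma~2.8]{JLX}, a branching form of the recurrent compact sets of Moreira and Yoccoz~\cite{MY}. By compactness, $B$ is a return set as soon as each of its points has two incomparable words leading into $\operatorname{int}B$. If $B$ is a return set for $L$, then $cB$ is one for $cL$ when $c\neq0$. The next lemma is \cite[Lemma~2.8]{JLX} with $N$ branches.

\begin{lemma}\label{lem:tree}
Let $B$ be compact. Suppose that every $u\in B$ has $N\geq2$ pairwise incomparable words $w$ with $|w|\leq M$ and $\Phi_w(u)\in B^\eta$, and that $F$ satisfies \eqref{eq:close}. Then $K\cap\{F=0\}$ contains a perfect set $Z$ with
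\[
\dimH Z\geq\frac{\log N}{M\log(1/\lambda)}.
\]
For every $\pi(\omega)\in Z$, we have $-F_{\omega|n}(0)\in B$ for infinitely many $n$.
\end{lemma}

\begin{proof}
For $|w|\leq M$,
\[
\big|{-F_w(0)}-\Phi_w(-F(0))\big|=\lambda^{-|w|}|F(z_w)-F(0)-Lz_w|<\eta,
\]
and $\nabla F_w=(\nabla F)\circ S_w$. So $F_w$ satisfies \eqref{eq:close} for each of the $N$ words attached to $-F(0)$. Iterating gives an $N$-ary tree of words. Let $Z$ be its limit set. Along the tree $F(z_w)=O(\lambda^{|w|})$, so $F$ vanishes on $Z$.

Give mass $N^{-j}$ to each word of generation $j$. These words are incomparable and have length at most $jM$, so every square of depth $jM$ has mass at most $N^{-j}$. A ball of radius $\lambda^{jM}$ meets boundedly many such squares, and the mass distribution principle applies.
\end{proof}

\begin{lemma}\label{lem:zoom}
Let $\pi(\omega)$ be a zero of $F\in C^1([0,1]^2)$, and let $L=\nabla F(\pi(\omega))$. Then $\nabla F_{\omega|n}\to L$ uniformly, and the sequences $-F_{\omega|n}(0)$ and $L\pi(\sigma^n\omega)$ have the same limit points. If one of these lies in a return set for $L$, then some $F_{\omega|n}$ has strict returns.
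\end{lemma}

\begin{proof}
The first assertion is continuity of $\nabla F$. The second follows from it because $F_{\omega|n}(\pi(\sigma^n\omega))=0$. Finally, if $B$ is a return set with length $M$ and margin $\eta$, then its closed $\eta\lambda^M/2$-neighbourhood is a return set with margin $\eta/2$.
\end{proof}

\paragraph{\textbf{Regular directions.}}
Call $L$ \emph{regular} if
\begin{enumerate}
\item[(a)] there is $c>0$ with $|Lz_w-Lz_{w'}|\geq c^n$ for all $n\geq1$ and all distinct $w,w'\in\A^n$;
\item[(b)] the law $\nu$ of $L\pi(\omega)$ under $\PP$ is absolutely continuous.
\end{enumerate}
Both conditions depend only on the direction of $L$.

\begin{lemma}\label{lem:regular}
The directions that are not regular form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For (b) this is \cite[Theorem~B(i)]{SS}, since $\pi_*\PP$ is a homogeneous, strongly separated self-similar measure of dimension greater than one.

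For (a), take $L(s,t)=rs+t$ and $c<\lambda$. Each coordinate of $z_w-z_{w'}$ is zero or has modulus at least $\lambda^n$. So the slopes $r$ violating the inequality at depth $n$ lie in $16^n$ intervals of length $2(c/\lambda)^n$. An exact coincidence persists at all greater depths. Hence a slope failing (a) lies, for every $c$, in these intervals for infinitely many $n$. Such slopes have dimension at most $\log16/\log(\lambda/c)$, which tends to zero with $c$.
\end{proof}

We use (a) through the following case of a theorem of Jordan and Rapaport, which rests on~\cite{Sh}.

\begin{theorem}[{\cite[Theorem~1.1]{JR}}]\label{thm:JR}
Let $L$ satisfy \textup{(a)}, and let $(w_i)_{i\geq0}$ be a stationary ergodic process with values in $\A^\ell$ and entropy $h$. Then the law of $\sum_{i\geq0}\lambda^{\ell i}Lz_{w_i}$ has exact dimension $\min\{1,h/\chi\}$, where $\chi=\ell\log(1/\lambda)$.
\end{theorem}

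\paragraph{\textbf{Raising the number of returns.}}
The next proposition is a finite-depth form, with a margin, of the theorem on lines in~\cite{JX}. The plan is the same as theirs: count returns from typical levels, then show that a path from a fixed level seldom meets atypical ones. Jiang and Xi carry out the second step with a weighted projection estimate. We use stationary measures and Theorem~\ref{thm:JR}.

\begin{proposition}\label{prop:amplify}
Let $L$ be regular, let $B_0$ be a return set for $L$, and let $0<\varepsilon<1$. There are a compact set $B\supset B_0$, a number $\eta'>0$ and an integer $p\geq1$ such that
\[
\#\{w\in\A^p:\Phi_w(u)\in B^{\eta'}\}\geq(4\lambda)^{(1-\varepsilon)p}\qquad\text{for every }u\in B.
\]
\end{proposition}

\begin{proof}
\emph{Returns of equal length.}
Let $B_0$ have length $M_0$ and margin $\eta_0$. Put
\[
B=\bigcup_{0\leq|w|\leq M_0}\Phi_w^{-1}(B_0),\qquad M=2M_0,\qquad\eta=\eta_0\lambda^{M_0}.
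\]
Starting at $u\in B$, go to $B_0$ by a word of length at most $M_0$, take either of the two return words, and then append return words indefinitely. The two infinite words so obtained differ within their first $M$ letters. Every prefix is at most $M_0$ letters short of a visit to $B_0$. Every prefix of length at least $M_0$ is at most $M_0$ letters short of a visit to $B_0^{\eta_0}$. Hence each $u\in B$ has
\begin{enumerate}
\item[(R1)] a letter $d$ with $\Phi_d(u)\in B$;
\item[(R2)] two distinct words $w\in\A^M$ with $\Phi_w(u)\in B^\eta$.
\end{enumerate}
Let $J=L(K)$, the support of $\nu$. By (R1), $B\subset J$. By (R2), $B$ contains an interval, and $J$ contains the open $\eta\lambda^M$-neighbourhood of $B$.

\smallskip
\emph{Most levels have many returns.}
Put
\[
N_n(u)=\#\{w\in\A^n:\Phi_w(u)\in B\},\qquad X_n=\{u\in J:N_n(u)\leq(4\lambda)^n/n\}.
\]
By (R1), $N_n(u)$ is nondecreasing in $n$. We claim that the Lebesgue measure of $X_n$ satisfies
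\begin{equation}\label{eq:Xn}
|X_n|\longrightarrow0.
\end{equation}
Let $f$ be the density of $\nu$. Since $\nu(B)>0$, there is $R$ such that $G=\{u\in B:f(u)\leq R\}$ has positive $\nu$-measure. For $j\leq n$,
\begin{align*}
\PP\big(L\pi(\omega)\in X_n,\ L\pi(\sigma^j\omega)\in G\big)
&=4^{-j}\sum_{|w|=j}\int_G1_{X_n}(\Phi_w^{-1}v)f(v)\,dv\\
&\leq R(4\lambda)^{-j}\int_{X_n}N_j(u)\,du\leq\frac{R|J|(4\lambda)^{n-j}}n.
\end{align*}
Fix $k$ and sum over $n-k\leq j\leq n$. By shift invariance,
\[
\limsup_{n\to\infty}\nu(X_n)\leq\PP\big(L\pi(\sigma^j\omega)\notin G\text{ for }0\leq j\leq k\big).
\]
The right side tends to zero as $k\to\infty$, by ergodicity. Thus $\nu(X_n)\to0$.

To obtain \eqref{eq:Xn}, it remains to see that $f>0$ almost everywhere on $J$; compare~\cite{MS}. Up to null sets, $\{f>0\}$ contains each of its copies $\Phi_w^{-1}\{f>0\}$. Every interval of radius $\lambda^n\operatorname{diam}J$ centred in $J$ contains such a copy, of measure $\lambda^n|\{f>0\}|$. So no point of $J$ is a Lebesgue density point of $\{f=0\}$, and the claim follows.

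\smallskip
\emph{A Markov chain on $B$.}
Take $n$ large and set
\[
\ell=n+M,\qquad\chi=\ell\log(1/\lambda),\qquad\delta=\eta\lambda^\ell/8,\qquad A=1+\operatorname{diam}J.
\]
Let $Y$ be a maximal $\delta$-separated subset of $B$, so that $\#Y\leq A/\delta$. For $y\in Y$, define
\[
W_y=\{w\in\A^\ell:\Phi_w([y-2\delta,y+2\delta])\subset B^{\eta/2}\}.
\]
If $|v-y|\leq2\delta$ and $\Phi_w(v)\in B^\eta$, then $w\in W_y$. So (R2) gives $\#W_y\geq2N_n(v)$ for all such $v$. Taking $v=y$ shows that $\#W_y\geq2$. Call $y$ \emph{poor} if $\#W_y\leq(4\lambda)^n/n$. For poor $y$, the disjoint intervals $(y-\delta/2,y+\delta/2)$ lie in $X_n$. Hence at most $|X_n|/\delta$ points are poor.

Choose a continuous partition of unity $(\varphi_y)_{y\in Y}$ on $B$, with $\varphi_y$ supported in $(y-2\delta,y+2\delta)$. From a state $u_i\in B$, choose $y_i=y$ with probability $\varphi_y(u_i)$, choose $w_i$ uniformly in $W_{y_i}$, and set $u_{i+1}=\Phi_{w_i}(u_i)\in B^{\eta/2}$. The transition operator $P$ of this chain preserves $C(B)$. Its stationary probability measures therefore form a nonempty compact convex set. Put
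\[
g(u)=\sum_{y\in Y}\varphi_y(u)\log\#W_y\geq\log2.
\]

\emph{Stationary measures seldom use poor points.}
Let $\vartheta$ be an extreme stationary measure, and let $u_0$ have law $\vartheta$. The process $(u_i)$ is ergodic. By (a), $w_i$ is determined by $(u_i,u_{i+1})$, so $(w_i)$ is ergodic too. Let $h$ be its entropy. Since the states are bounded, $u_0=\sum_i\lambda^{\ell i}Lz_{w_i}$. Theorem~\ref{thm:JR} gives $\chi\dim\vartheta=\min\{\chi,h\}$.

Write $H$ for Shannon entropy and put $b=H(w_0\mid u_0)$. Then
\begin{equation}\label{eq:b}
b\geq H(w_0\mid u_0,y_0)=H(w_0\mid y_0)=\int g\,d\vartheta\geq\log2.
\end{equation}
Let $\mathbf w_k=(w_0,\dots,w_{k-1})$. The state $u_i$ is determined by $u_0$ and $\mathbf w_i$, so the Markov property gives $H(\mathbf w_k\mid u_0)=kb$. Given $\mathbf w_k$, the integer $\xi_k=\lfloor\lambda^{-\ell k}u_0\rfloor$ takes boundedly many values. Therefore
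\[
H(\mathbf w_k)\geq H(\xi_k)+H(\mathbf w_k\mid\xi_k)-O(1)\geq H(\xi_k)+kb-O(1).
\]
Exact dimensionality gives $H(\xi_k)/k\to\chi\dim\vartheta$. So $h\geq\min\{\chi,h\}+b$; compare the dimension formula of Feng and Hu~\cite{FH}. As $b>0$, the minimum must be $\chi$. Using \eqref{eq:b}, we obtain
\[
\chi+b\leq h\leq H(w_0)\leq H(y_0)+H(w_0\mid y_0)\leq H(y_0)+b.
\]
Thus $H(y_0)\geq\chi$, which is within a constant of the largest possible entropy on $Y$.

Let $\theta$ be the probability that $y_0$ is poor. If $\theta>0$, then
\[
\chi\leq H(y_0)\leq\log2+\theta\log\frac{|X_n|}\delta+(1-\theta)\log\frac A\delta.
\]
Since $\log(1/\delta)=\chi+\log(8/\eta)$, this rearranges to
\[
\theta\log\frac A{|X_n|}\leq\log\frac{16A}\eta.
\]
By \eqref{eq:Xn}, $\theta\to0$ as $n\to\infty$, uniformly in $\vartheta$. We can therefore fix $n$ so large that
\begin{equation}\label{eq:mean}
\int g\,d\vartheta\geq(1-\theta)\log\frac{(4\lambda)^n}n>\gamma:=(1-\varepsilon)\ell\log(4\lambda)
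\end{equation}
for every extreme stationary measure. The minimum of $\int g\,d\vartheta$ is attained at an extreme point, so $\int g\,d\vartheta>\gamma$ for every stationary measure.

\smallskip
\emph{Every starting level.}
There is $k$ such that $\sum_{i<k}P^ig(u)>k\gamma$ for all $u\in B$. Otherwise, choose a point violating this for each $k$, and average the laws of the first $k$ states of the chain started there. A weak limit of these averages would be stationary and would satisfy $\int g\,d\vartheta\leq\gamma$.

Now start the chain at any $u\in B$. Then
\[
H(\mathbf w_k)\geq\sum_{i<k}H(w_i\mid y_i,\mathbf w_i)=\sum_{i<k}P^ig(u)>k\gamma.
\]
So $\mathbf w_k$ takes more than $e^{k\gamma}$ values. Each is a word of length $k\ell$ sending $u$ into $B^{\eta/2}$. Take $p=k\ell$ and $\eta'=\eta/2$.
\end{proof}

\paragraph{\textbf{From lines to curves.}}

\begin{theorem}\label{thm:criterion}
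Let $1/4<\lambda<1/2$, and let $\Gamma$ be a $C^2$ arc with nowhere vanishing curvature. If $\Gamma$ has strict returns, then $\dimH(\Gamma\cap C_\lambda^2)\geq D(\lambda)$.
\end{theorem}

\begin{proof}
Take $\psi,F,L,B_0,M,\eta$ from Definition~\ref{def:returns}. The chart $\psi$ is affine and maps $K$ into $K$, so it suffices to bound the dimension of $K\cap\{F=0\}$. Lemma~\ref{lem:tree} gives a perfect subset $Z$ of positive dimension. At its points, $\nabla F$ is normal to the affine preimage of $\Gamma$. By curvature, the normal direction is a locally bi-Lipschitz function on that arc. The normal directions at points of $Z$ thus form a set of positive dimension. By Lemma~\ref{lem:regular}, some $z=\pi(\omega)\in Z$ has regular gradient $L'=\nabla F(z)$.

Replacing $L$ by $L'$ moves $\Phi_w(u)$ by at most $\lambda^{-M}\|L-L'\|_1<\eta$ when $|w|\leq M$. Hence $B_0$ is also a return set for $L'$. Given $\varepsilon\in(0,1)$, let $B,\eta',p$ be supplied by Proposition~\ref{prop:amplify} for $L'$. By Lemmas~\ref{lem:tree} and~\ref{lem:zoom}, there is $n$ with
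\[
-F_{\omega|n}(0)\in B_0\subset B,\qquad\sup\|\nabla F_{\omega|n}-L'\|_1<\eta'\lambda^p.
\]
Apply Lemma~\ref{lem:tree} to $F_{\omega|n}$, with $N=\lceil(4\lambda)^{(1-\varepsilon)p}\rceil\geq2$ words of length $p$. This gives dimension at least $(1-\varepsilon)D(\lambda)$. Let $\varepsilon\to0$.
\end{proof}

The arc $\Gamma_\alpha=\{(x,y):x,y>0,\ x^\alpha+y^\alpha=1\}$ has nowhere vanishing curvature. Together with \eqref{eq:upper}, the theorem gives
\begin{equation}\label{eq:principle}
\Gamma_\alpha\text{ has strict returns at }\lambda\quad\Longrightarrow\quad\dimH E_{\alpha,\lambda}=D(\lambda).
\end{equation}

\paragraph{\textbf{Returns on the unit circle.}}
Let $1/3\leq\lambda<1/2$, $1\leq r\leq3$ and $L_r(s,t)=rs+t$. The four intervals $L_r(S_d[0,1]^2)$, $d\in\A$, have length $\lambda(r+1)$. Their consecutive left endpoints differ by $1-\lambda$ or $(1-\lambda)(r-1)$, and neither exceeds this length. So the intervals cover $[0,r+1]$, and iteration gives
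\begin{equation}\label{eq:cover}
L_r(K)=[0,r+1].
\end{equation}
Let $\Sigma_r$ be the nonempty compact set of levels lying in at least two of the four intervals. Call $\pi(\omega)$ \emph{solitary} if $L_r\pi(\sigma^n\omega)\notin\Sigma_r$ for all large $n$. The following argument comes from the proof of \cite[Lemma~2.10]{JLX}.

\begin{lemma}\label{lem:switch}
If no line $L_r=u$ contains two solitary points, then $\Sigma_r$ is a return set for $L_r$.
\end{lemma}

\begin{proof}
Let $u\in\Sigma_r$. By \eqref{eq:cover}, the fibre $K\cap\{L_r=u\}$ has at least two points. Its isolated points are solitary, because a visit to $\Sigma_r$ at time $n$ produces another point of the fibre in the same square of depth $n$. A countable compact set with at least two points has at least two isolated points. So the fibre is uncountable.

Every square meeting the fibre in an uncountable set contains a square $S_v[0,1]^2$ two of whose children do so. Otherwise that part of the fibre would be one point together with countably many countable sets. For such $v$, the level $\Phi_v(u)$ is interior to two of the four intervals, since an endpoint is attained only at a corner. Thus $\Phi_v(u)\in\operatorname{int}\Sigma_r$. Find one such $v$, and then another inside each of its two children. The last two words are incomparable.
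\end{proof}

\begin{theorem}\label{thm:circle}
We have $\dimH E_{2,1/3}=2\log2/\log3-1$.
\end{theorem}

\begin{proof}
In the chart $x=(6336+s)/3^8$, $y=(566+t)/3^7$, the circle is the zero set of
\[
F(s,t)=(6336+s)^2+9(566+t)^2-3^{16}.
\]
Its gradient is a positive multiple of $L_r$, where
\[
r=\frac{6336+s}{9(566+t)}=\frac x{3y}\in\Big(\frac{11}9,\frac{2027}{1624}\Big).
\]
We need two facts proved by hand in~\cite{JLX}. First, $K\cap\{F=0\}$ is nonempty and perfect (Proposition~2.4 and the proof of Theorem~2.6 there). Second, for $r$ in the displayed interval, every solitary point has an eventually periodic address, and hence rational coordinates (Lemma~2.5 there).

The ratio $r$ is injective on the arc. By the first fact, it is irrational at some zero $z\in K$. For this $r$, no line $L_r=u$ contains two rational points, so $\Sigma_r$ is a return set by Lemma~\ref{lem:switch}. The point $z$ is not rational, because $r$ is not. It is therefore not solitary, and Lemma~\ref{lem:zoom} shows that $\Gamma_2$ has strict returns. Apply \eqref{eq:principle}.
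\end{proof}

\section{General exponents}\label{sec:exponents}

By \eqref{eq:principle}, what remains is to find strict returns on $\Gamma_\alpha$. We first take them from~\cite{JLX} at $\lambda=1/3$. We then construct them near any $\lambda\in[1/3,1/2)$, for all but finitely many exponents.

\subsection{Every exponent in the middle-third Cantor set}

\begin{proposition}[Jiang, Li and Xi]\label{prop:JLX}
At $\lambda=1/3$, the arc $\Gamma_\alpha$ has strict returns for every $\alpha>1$.
\end{proposition}

\begin{proof}
This is what the proof of \cite[Theorem~3.1]{JLX} establishes, and we only match the notation. That proof reduces every exponent $\alpha\neq2$ to \cite[Lemma~2.8]{JLX}. The reduction is direct for irrational exponents and for the sixteen exponents with direct-return certificates. For the others it goes through \cite[Lemma~2.10]{JLX}, whose proof ends by applying Lemma~2.8 in a deep square.

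In each case the outcome is a chart in which the equation reads $L+e-u=0$, with $e(0)=0$, together with a compact set $B$ and constants $M,\eta$. Every level in $B\cup\{u\}$ has two incomparable words of length at most $M$ leading into $B^\eta$. The Lipschitz constant of $e$ for the sup norm, which is $\sup\|\nabla e\|_1$, is less than $\eta3^{-M}$. This is Definition~\ref{def:returns} with return set $B\cup\{u\}$. The case $\alpha=2$ was treated in Theorem~\ref{thm:circle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Combine Proposition~\ref{prop:JLX} with \eqref{eq:principle}.
\end{proof}

\subsection{All but finitely many exponents}

We begin with one usable slope for each contraction ratio. At $\lambda=1/3$ and for $\lambda\geq(\sqrt3-1)/2$, much more precise information is available in \cite[Theorems~1.1 and~1.5]{JX}. The point of the next lemma is that it includes the ratios in between.

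\begin{lemma}\label{lem:slope}
Let $1/3\leq\lambda<1/2$. For almost every $r\in[13/10,4/3]$, the set $\Sigma_r$ is a return set for $L_r$.
\end{lemma}

\begin{proof}
Put $\beta=1/\lambda\in(2,3]$ and
\[
T=r+1,\quad p=(\beta-1)(r+1),\quad q=(\beta-1)(r-1),\quad c=p-q-T=2\beta-3-r.
\]
For $13/10\leq r\leq4/3$ we have
\begin{equation}\label{eq:slope}
T-2q\geq\frac{p-T}\beta>0,\qquad\beta c-p<\frac{T-q}\beta.
\end{equation}
The first inequality is equivalent to $T\geq\beta q$, and $\beta q\leq2<T$. For the last one,
\[
\beta c-p=2\beta^2-4\beta+1-(2\beta-1)r\leq2\beta^2-6.6\beta+2.3\leq\tfrac12,
\]
whereas $(T-q)/\beta\geq(3-r)/3\geq5/9$.

Suppose that $L_r\pi(\sigma^n\omega)\notin\Sigma_r$ for all $n\geq0$, and put $t_n=2L_r\pi(\sigma^n\omega)-T\in[-T,T]$. Then $t_{n+1}=\beta t_n-d_n$, where the four values $d_n\in\{\pm p,\pm q\}$ correspond to the four letters. By assumption, only one of these values keeps $t_{n+1}$ in $[-T,T]$. This excludes $|t_n|\leq(T-q)/\beta$. For $t_n>0$ it leaves two kinds of step:
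\begin{align*}
\text{inner:}&\quad(T-q)/\beta<t_n<(p-T)/\beta,&&d_n=q,&&T-2q<t_{n+1}<c;\\
\text{outer:}&\quad t_n>(T+q)/\beta,&&d_n=p,&&t_{n+1}=T-\beta(T-t_n)>-c.
\end{align*}
The steps for $t_n<0$ are their reflections.

If $|t_{n+1}|\geq c$, then step $n$ is outer and $T-|t_{n+1}|=\beta(T-|t_n|)$, so also $|t_n|\geq c$. Hence there are two possibilities. Either $|t_n|\geq c$ for all $n$, which forces $|t_0|=T$ and a constant address, or $|t_n|<c$ for all large $n$.

Consider the second possibility, for large $n$. By \eqref{eq:slope}, an inner step preserves the sign and is followed by an outer step, while an outer step reverses the sign. The tail of $\omega$ is thus determined by one sign and a sequence of steps in which no two consecutive ones are inner. These tails lie in a subshift, independent of $r$, with $O(\phi^n)$ words of length $n$, where $\phi$ is the golden ratio. If $\beta\leq2.65$, then $c\leq1<r-1+2/\beta=(T+q)/\beta$. No outer step is then available, and the second possibility cannot occur.

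It follows that one set $Y$ contains the solitary points for all $r\in[13/10,4/3]$. It is countable if $\beta\leq2.65$. Otherwise it is a countable union of sets of upper box dimension at most $\log\phi/\log\beta<1/2$, since $\phi^2<2.65$. In both cases $\dimH(Y\times Y)<1$. So the lines through two points of $Y$ have a null set of slopes, and Lemma~\ref{lem:switch} applies to every other $r$.
\end{proof}

Large exponents require an equidistribution statement. Its proof follows Kaufman's method for nonlinear images of Bernoulli convolutions~\cite{Ka}.

\begin{lemma}\label{lem:phase}
Fix $i\geq1$ and $\gamma>0$. There is $\alpha_0$ with the following property. Let $\alpha\geq\alpha_0$, let $\lambda\in[3/10,1/2)$, and let $h$ be an integer with $\alpha\lambda^h\in[1/2,2]$. Let $I\subset[1/2,1]$ be a basic interval of level $i$. As $u_0$ runs over the left endpoints of the basic intervals of level $i+h$ in $I$, the numbers $\alpha\log u_0$ meet every interval of length $\gamma$ modulo $\log(1/\lambda)$.
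\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/\lambda)$ and choose $u_0$ uniformly at random. By Weyl's criterion, it suffices to show that $\mathbb E\exp(2\pi\mathrm ik\alpha\log u_0/\Lambda)\to0$ as $\alpha\to\infty$, uniformly in the other data, for each integer $k\neq0$. Constants below may depend on $i$ and $k$.

Let $j=i+h$, which tends to infinity with $\alpha$, and let $N=\lfloor j/3\rfloor$. Write
\[
u_0=u_1+(1-\lambda)\sum_{n=0}^{N-1}\varepsilon_n\lambda^{j-1-n},
\]
where $u_1$ is the left endpoint at level $j-N$, and the $\varepsilon_n$ are independent fair digits. Since $\alpha\lambda^j\leq2$,
\[
\alpha\log u_0=\alpha\log u_1+\alpha(u_0-u_1)/u_1+O(\lambda^{j-2N}).
\]
The modulus of the expectation is therefore at most
\[
\mathbb E\prod_{n=0}^{N-1}|\cos(\pi\xi\lambda^{-n})|+o(1),\qquad
\xi=\frac{k\alpha(1-\lambda)\lambda^{j-1}}{\Lambda u_1}.
\]
Here $\xi$ is a bounded, uniformly bi-Lipschitz function of $u_1$.

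Fix $\varepsilon>0$. Let $k_n$ be the integer nearest to $\xi\lambda^{-n}$, and call $n$ exceptional if $|\xi\lambda^{-n}-k_n|>1/10$. When the product exceeds $\varepsilon$, at most $q=q(\varepsilon)$ indices are exceptional. Given $k_n$, there are at most five choices for $k_{n+1}$. There is at most one if neither $n$ nor $n+1$ is exceptional, because $(1+1/\lambda)/10<1/2$. So there are $O_\varepsilon(N^q)$ possible sequences $(k_n)$. Each confines $u_1$ to an interval of length $O(\lambda^N)$, which has probability $O(2^{-N})$. The expected product is at most $\varepsilon+O_\varepsilon(N^q2^{-N})$.
\end{proof}

We now use the logarithmic charts near an axis that were introduced in~\cite{JLX}.

\begin{proposition}\label{prop:local}
Every $\lambda_*\in[1/3,1/2)$ has an open neighbourhood $U$ and a finite set $Q_U\subset\mathbb Q$ such that $\Gamma_\alpha$ has strict returns for all $\lambda\in U$ and all $\alpha\in(1,\infty)\setminus Q_U$.
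\end{proposition}

\begin{proof}
Take $r$ from Lemma~\ref{lem:slope} at $\lambda_*$. By interchanging coordinates and rescaling, both forms $L_\rho$, $\rho\in\{r,1/r\}$, have return sets $B_\rho$. The maps $\Phi_w$ depend continuously on $\lambda$. So these remain return sets, with a common length $M$ and margin $\eta$, on a neighbourhood $U\subset(3/10,1/2)$ of $\lambda_*$. Put $\kappa=\eta(3/10)^M$.

\smallskip
\emph{Matching the slope.}
Let $\alpha>1$ and $\lambda\in U$. Consecutive numbers of the form $r^{\pm1}\lambda^{-h}$, $h\in\mathbb Z$, have ratio $r^2$ or $1/(\lambda r^2)$. Both ratios lie in $(1,9/4)$. We may therefore choose $\rho$ and $h$ with
\[
q:=\frac\rho{\alpha\lambda^h}\in[2/3,3/2].
\]
Then $\alpha\lambda^h\in[1/2,2]$, and so $h\geq0$. The line $v=qu$ meets the square $[1-\lambda_*,1]^2$. By \eqref{eq:cover} and the symmetries of the dust, it contains a point $(u_*,v_*)$ of $C_{\lambda_*}^2$ in that square.

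Let $I,I'\subset[1/2,1]$ be the level-$i$ basic intervals of $C_\lambda$ given by the first $i$ digits of $u_*,v_*$. Fix $i$ large and shrink $U$, both independently of $\alpha$, so that
\begin{equation}\label{eq:match}
\Big|\alpha\lambda^h\frac{v_0}u-\rho\Big|+\Big|\frac{v_0}v-1\Big|<\frac\kappa2\qquad(u\in I,\ v\in I'),
\end{equation}
where $v_0$ is the right endpoint of $I'$. This is possible because the coding maps depend continuously on $\lambda$, uniformly over addresses.

Let $u_0$ be the left endpoint of a basic interval of level $i+h$ in $I$. For integers $k,m\geq1$, use the chart
\[
x=\lambda^ku,\quad y=1-\lambda^mv,\qquad u=u_0+\lambda^{i+h}s,\quad v=v_0-\lambda^it.
\]
Taking logarithms in $x^\alpha=1-y^\alpha$ shows that $\Gamma_\alpha$ is the zero set of
\begin{equation}\label{eq:G}
G=\alpha\log u-\log(\alpha v)+(\alpha k-m)\log\lambda-R_m,\qquad
R_m=\log\frac{1-(1-\lambda^mv)^\alpha}{\alpha\lambda^mv}.
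\end{equation}
For fixed $\alpha$, the term $R_m$ is an analytic function of $\lambda^mv$ vanishing at zero. So it tends to zero in $C^2$, as a function of $(\lambda,v)$, when $m\to\infty$. Put $F=v_0\lambda^{-i}G$. By \eqref{eq:match}, $\sup\|\nabla F-L_\rho\|_1<\kappa<\eta\lambda^M$ for all large $m$.

\smallskip
\emph{Matching the level.}
It remains to arrange that $-F(0)\in B_\rho$. The set $B_\rho$ contains an interval of length $2\eta$. It is therefore enough that
\[
\alpha\log u_0+(\alpha k-m)\log\lambda
\]
lies in a certain closed interval of length $\gamma=\eta(3/10)^i$ for some $u_0$ and for pairs $(k,m)$ with $m$ arbitrarily large. This interval does not depend on $u_0,k,m$.

If $\alpha$ is irrational, this follows from the density of irrational rotations. If $\alpha$ has reduced denominator $b$, then $\alpha k-m$ takes each value in $b^{-1}\mathbb Z$ infinitely often. This suffices when $b\geq2/\gamma$, since $\log(1/\lambda)<2$. When $\alpha\geq\alpha_0$, integer values of $\alpha k-m$ suffice, by Lemma~\ref{lem:phase}. Only the finitely many rationals with $b<2/\gamma$ and $\alpha<\alpha_0$ remain.
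\end{proof}

\section{Varying the contraction ratio}\label{sec:diagram}

We first deduce the formula on whole intervals of contraction ratios. We then treat almost every ratio above $1/4$ by a separate argument, which does not use returns.

\subsection{Regions of the expected dimension}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) The case $\lambda=1/2$ is trivial, so let $(\sqrt3-1)/2\leq\lambda<1/2$. The proof of \cite[Theorem~4.2]{JLX} gives a chart in which $\Gamma_\alpha$ is the zero set of $F(s,t)=f(s)+g(t)-u$, where $f(0)=g(0)=0$ and $f,g,u$ satisfy the hypotheses of \cite[Lemma~4.1]{JLX}. The proof of that lemma places $(f,g)$ in a compact family of pairs, closed under magnification, and attaches to each pair the central interval $[\delta,f(1)+g(1)-\delta]$. It shows that $u$ reaches a central interval after finitely many steps. It also shows that every central level has two incomparable returns to the interiors of the corresponding central intervals.

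Following these returns leads to a zero $\pi(\omega)$ of $F$. The form $L=\nabla F(\pi(\omega))$ is the limit of the magnified pairs, so it belongs to the family. Hence $[\delta,L(1,1)-\delta]$ is a return set for $L$, and it contains a limit point of $-F_{\omega|n}(0)$. Now apply Lemma~\ref{lem:zoom} and \eqref{eq:principle}.

(ii) Cover $[1/3,(\sqrt3-1)/2]$ by finitely many neighbourhoods $U$ from Proposition~\ref{prop:local}, and let $Q$ be the union of the sets $Q_U$. These neighbourhoods also cover $[\lambda_0,1/3]$ for some $\lambda_0<1/3$. Use \eqref{eq:principle} on their union, and (i) on the rest of the interval.
\end{proof}

For irrational $\alpha$, Proposition~\ref{prop:local} alone covers $[\lambda_0,1/2)$, so the certificates of~\cite{JLX} are not needed.

\subsection{Almost every contraction ratio}

Fix the two binary prefixes of an increasing chart $\psi_\lambda$, and let $\lambda$ vary in $[a,b]\subset(1/4,1/2)$. Suppose that both coordinates stay positive. Suppose also that, for each address $\omega$, the equation $x^\alpha+y^\alpha=1$ at $\psi_\lambda(\pi_\lambda(\omega))$ has exactly one root $\lambda\in[a,b]$, with $\lambda$-derivative bounded away from zero at these roots. Then \cite[Lemma~3.5]{JLX} states that the law of the root is absolutely continuous, and that $\dimH E_{\alpha,\lambda}=D(\lambda)$ almost everywhere for this law.

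We show that the absolute continuity is uniform over a family of charts approaching an axis. This allows us to pass to the limit. The first lemma is a uniform version of the factorisation argument of~\cite{SS}. Write $\nu_{\lambda,r}$ for the law of $L_r\pi_\lambda(\omega)$, and $\mathcal H^p_\infty$ for Hausdorff content.

\begin{lemma}\label{lem:uniform}
Let $\mathcal R\subset(1/4,1/2)\times(0,\infty)$ be a compact rectangle, let $p>1$ and let $\varepsilon>0$. There are a compact set $\mathcal R'\subset\mathcal R$ with $\mathcal H^p_\infty(\mathcal R\setminus\mathcal R')<\varepsilon$, and constants $C,\kappa>0$, such that for $(\lambda,r)\in\mathcal R'$ the measure $\nu_{\lambda,r}$ has a density $f$ with
\[
\|f(\cdot+h)-f\|_{L^1}\leq C|h|^\kappa\qquad(h\in\R).
\]
\end{lemma}

\begin{proof}
Let $[a,b]$ be the range of $\lambda$, and choose $M$ with $4^{M-1}a^M>1$. Write $\nu_{\lambda,r}=\nu'*\nu''$, where $\nu''$ collects the letters in positions congruent to $1$ modulo $M$. Both factors are self-similar with ratio $\theta=\lambda^M$.

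We use the Erd\H os--Kahane estimate in the form of \cite[Lemma~3.2]{SS}. It provides $c_0>0$ with the following property. Consider the parameters for which there is $\tau\in[1,1/\theta]$ such that both $\tau\theta^{-n}$ and $\tau r\theta^{-n}$ lie within $c_0$ of $\mathbb Z$ for more than $(1-\delta)N$ of the indices $1\leq n\leq N$. They can be covered by $e^{c(\delta)N}$ balls of radius $O(b^{MN})$, where $c(\delta)\to0$ as $\delta\to0$. Fix $\delta$ small and remove open balls covering these parameters for all $N\geq N_0$. For large $N_0$, the removed set has content less than $\varepsilon/2$. The product formula for $\widehat{\nu''}$ gives
\begin{equation}\label{eq:decay}
|\widehat{\nu''}(\xi)|\leq C|\xi|^{-\gamma}
\end{equation}
uniformly on what remains, for some $\gamma\in(0,1)$.

Next let $0<c<a$, let $w\neq w'$ have length $n$, and write $z_w-z_{w'}=(X(\lambda),Y(\lambda))$. The inequality $|rX+Y|<c^n$ requires $|X|\geq a^n$. It then confines $(\lambda,r)$ to the $(c/a)^n$-neighbourhood of the graph $r=-Y/X$, which has length $O(a^{-2n})$. The union of these open sets has content at most
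\[
C\sum_{n\geq1}16^na^{-2n}(c/a)^{(p-1)n},
\]
which is less than $\varepsilon/2$ for small $c$. Remove them too, and call the remaining compact set $\mathcal R'$.

On $\mathcal R'$, the measure $\nu'$ is exponentially separated, has equal weights, and has similarity dimension greater than one. By \cite[Theorem~6.2]{Sh}, its $L^2$ dimension is one. That is,
\[
\Delta_n:=(\nu'\times\nu')\{|x-y|\leq\theta^n\}=\theta^{n+o(n)}.
\]
Conditioning on the first $n$ digits of $x$ and $y$, and using the Cauchy--Schwarz inequality, gives $\Delta_{n+k}\leq C_1\Delta_n\Delta_k$ with $C_1$ depending only on $\mathcal R$. Also $\Delta_n$ is upper semicontinuous in $(\lambda,r)$. At each point of $\mathcal R'$, some $n$ satisfies $C_1\Delta_n<\theta^{(1-\gamma)n}$, and this persists nearby. By compactness, $\Delta_n\leq C\theta^{(1-\gamma)n}$ for all $n$, uniformly on $\mathcal R'$. Consequently, for $T\geq1$,
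\[
\int_{|\xi|\leq T}|\widehat{\nu'}|^2\,d\xi\leq CT\,(\nu'\times\nu')\{|x-y|\leq1/T\}\leq CT^\gamma.
\]
With \eqref{eq:decay}, this bounds $\int(1+|\xi|)^{\gamma/2}|\widehat\nu_{\lambda,r}|^2\,d\xi$ uniformly. Plancherel's theorem and the bounded support give the lemma with $\kappa=\gamma/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Fix $1/4<a<\lambda_1<b<1/2$. It suffices to prove the formula almost everywhere near $\lambda_1$.

\smallskip
\emph{A family of root laws.}
Put $u=1-\lambda^i+\lambda^is$ and $v=1-\lambda^it$. Following \eqref{eq:G}, define
\[
G_{d,m}(\lambda,s,t)=\alpha\log u-\log(\alpha v)-d\log\lambda-R_m,\qquad R_\infty=0.
\]
When $d=m-\alpha k$, this is the equation of $\Gamma_\alpha$ in the chart $x=\lambda^ku$, $y=1-\lambda^mv$.

As $i,m\to\infty$, the function $\lambda\mapsto G_{d,m}(\lambda,\pi_\lambda(\omega))$ tends to $-\log\alpha-d\log\lambda$ in $C^1[a,b]$, uniformly in $\omega$. Choose a short closed interval $I$ centred at $\log\alpha/\log(1/\lambda_1)$, and then fix $i$ and $m_0$ large. For $d\in I$ and $m_0\leq m\leq\infty$, this function has derivative at most $-c<0$ on $[a,b]$ and a unique root there. Let $\rho_{d,m}$ be the law of the root under $\PP$.

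For fixed $\omega$, the equation $G_{d,\infty}=0$ expresses $d$ as a function of $\lambda$ that is $C^1$-close to $\log\alpha/\log(1/\lambda)$. Changing variables and integrating in $\omega$, we find a neighbourhood $V$ of $\lambda_1$ and $c'>0$ with
\begin{equation}\label{eq:average}
\int_I\rho_{d,\infty}(N)\,\mathrm dd\geq c'|N|\qquad\text{for all Borel sets }N\subset V.
\end{equation}

\emph{Uniform absolute continuity.}
We claim that, for open sets $O$,
\begin{equation}\label{eq:uac}
\sup_{d\in I,\ m\geq m_0}\rho_{d,m}(O)\longrightarrow0\qquad\text{as }|O|\to0.
\end{equation}
We linearise on cylinders as in \cite[Lemma~3.5]{JLX}. All constants will be independent of $d$ and $m$, and we write $G=G_{d,m}$.

The \emph{state} of an address is $(\lambda,r)$, where $\lambda$ is its root and $r=\partial_sG/\partial_tG$ is evaluated at $(\lambda,\pi_\lambda(\omega))$. All states lie in a fixed rectangle $\mathcal R$. For $m=\infty$ we have $r=\alpha v/u$, so the map $(\log u,\log v)\mapsto(G,\log r)$ is affine with determinant $\alpha-1\neq0$. For $m\geq m_0$, with $m_0$ large, it is a small $C^1$ perturbation of this map. Hence the point $\pi_\lambda(\omega)$ at the root is a uniformly Lipschitz function of the state. Moreover, $\pi_\lambda(\omega)$ is uniformly Lipschitz in $\lambda$. At a common $\lambda$, addresses that first differ in position $n$ give points at least $(1-2b)a^{n-1}$ apart. It follows that a set of states of diameter $\delta$ has probability at most $C_0\delta^p$, where $p=\log4/\log(1/a)>1$.

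Given $\varepsilon>0$, take $\mathcal R'$ from Lemma~\ref{lem:uniform}. The set $\Omega$ of addresses with state in $\mathcal R'$ has probability at least $1-C_0\varepsilon$.

Let $\omega\in\Omega$ have state $(\lambda,r)$, and let $w=\omega|n$. For an address $\tau$, put $g_\tau(\lambda')=G(\lambda',\pi_{\lambda'}(w\tau))$. Then $g_\tau''=O(1)$, $g_\tau'\leq-c$, and
\begin{align*}
g_\tau(\lambda)&=\lambda^n\,\partial_tG\cdot L_r\big(\pi_\lambda(\tau)-\pi_\lambda(\sigma^n\omega)\big)+O(b^{2n}),\\
g_\tau'(\lambda)&=g_{\sigma^n\omega}'(\lambda)+O(nb^n).
\end{align*}
So the root of $w\tau$ is $A_w+B_w\lambda^nL_r\pi_\lambda(\tau)+O(nb^{2n})$, where $A_w,B_w$ do not depend on $\tau$ and $|B_w|\asymp1$. Thus the conditional law $\rho^w$ of the root on the cylinder $[w]$ can be coupled, with error $O(nb^{2n})$, to an affine copy of $\nu_{\lambda,r}$ of scale $|B_w|\lambda^n$.

Let $\varphi$ be a smooth, compactly supported probability density, and put $\varphi_n(x)=4^n\varphi(4^nx)$. The coupling and Lemma~\ref{lem:uniform} give
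\[
\|(\varphi_{n+1}-\varphi_n)*\rho^w\|_{L^1}\leq e_n:=Cn(4b^2)^n+C(4a)^{-\kappa n}.
\]
This sequence is summable because $b^2<1/4<a$.

Restrict $\PP$ to the union of the depth-$n$ cylinders meeting $\Omega$, and let $\mu_n$ be its image under the root map. The measures $\mu_n$ decrease to a measure $\mu_\infty\leq\rho_{d,m}$ of mass at least $1-C_0\varepsilon$, and
\[
(\varphi_{n+1}*\mu_{n+1})(O)\leq(\varphi_{n+1}*\mu_n)(O)\leq(\varphi_n*\mu_n)(O)+e_n.
\]
Since $\varphi_n*\mu_n\to\mu_\infty$ weakly and $O$ is open, for every $n$ we get
\[
\rho_{d,m}(O)\leq C_0\varepsilon+4^n\|\varphi\|_\infty|O|+\sum_{j\geq n}e_j.
\]
Choosing first $\varepsilon$ and then $n$ proves \eqref{eq:uac}.

\smallskip
\emph{Passing to the limit.}
Consider the countably many laws $\rho_{m-\alpha k,m}$ with $k\geq1$, $m\geq m_0$ and $m-\alpha k\in I$. By \cite[Lemma~3.5]{JLX}, the dimension formula holds on a Borel set that carries all of them. Let $N\subset V$ be a compact set disjoint from it, and let $d\in I$.

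Since $\alpha$ is irrational, there are such pairs $(k,m)$ with $m\to\infty$ and $m-\alpha k\to d$. The roots then converge uniformly in the address, so their laws converge weakly to $\rho_{d,\infty}$. For every open set $O\supset N$,
\[
\rho_{d,\infty}(N)\leq\liminf\rho_{m-\alpha k,m}(O)=\liminf\rho_{m-\alpha k,m}(O\setminus N).
\]
Letting $|O\setminus N|\to0$ and using \eqref{eq:uac} gives $\rho_{d,\infty}(N)=0$. By \eqref{eq:average}, $|N|=0$. Inner regularity of Lebesgue measure completes the proof.
\end{proof}

Two questions are left open. We do not know whether the set $Q$ in Theorem~\ref{thm:range}(ii) can be taken empty; for its members, our results do not cover $1/3<\lambda<(\sqrt3-1)/2$. Nor do we know whether Theorem~\ref{thm:ae} holds at every $\lambda\in(1/4,\lambda_0)$. By \eqref{eq:principle}, strict returns would suffice in both cases.

\end{document}
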